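\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Dlin}{D^{\mathrm{lin}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Cost of Decentralization in Embedded Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \emph{embedded index coding} (EIC), the nodes that request data blocks must also do the broadcasting. Porter and Wootters showed that the optimal linear decentralized length is at most twice the optimal linear centralized length $C$. We sharpen this theorem, and we determine what becomes of it without linearity. For $m\ge 2C$ blocks of $\ell$ bits, we show that $(2C-1)\ell+\lceil \ell/(m-2C+1)\rceil$ bits always suffice, and that this is exactly the worst case for every $m$, $C$ and $\ell$. For arbitrary codes, no constant factor is possible. For every $\ell$, the largest decentralized length among problems of centralized length at most $k$ lies between $(1/16-o(1))k^2$ and $k(k+3)/2$. The lower bound holds for undirected side information graphs, and against interactive protocols. The non-linear question for a fixed problem in the limit $\ell\to\infty$ remains open.
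\end{abstract}

\section{Introduction}
\subsection{Motivation}

In \emph{index coding}~\cite{BK,BBJK}, a server broadcasts to receivers that hold some data blocks and want others, and it uses what they hold to shorten the broadcast. For example, suppose that each of three nodes wants a different one of $x_1,x_2,x_3$ and holds the other two. The server satisfies all of them by sending $x_1\oplus x_2\oplus x_3$.

In \emph{embedded index coding}, introduced by Porter and Wootters~\cite{PW}, there is no server. Every broadcast is computed by a node from the blocks it holds, as in the shuffle phase of a distributed computation~\cite{LMYA}. In the example no node can form the sum, and two transmissions of a whole block are needed.

The main theorem of~\cite{PW} says that a linear code never loses more than this: the optimal decentralized length $D$ and the optimal centralized length $C$ satisfy $D\le 2C$. That paper leaves the exact relationship between the two kinds of solution open.

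The example shows that the constant $2$ cannot be lowered as the theorem stands. However, the theorem rests on two restrictions. First, blocks are never split. If the three nodes cut their blocks in half, each can send one sum of two halves, and the cost falls to $3/2$. Second, the codes are linear, although non-linear index codes can be far shorter than linear ones~\cite{LS}. One would like the factor two to hold for all codes. We show that lifting the first restriction improves the bound, and that lifting the second makes the cost of decentralization quadratic.

\subsection{Outline and Contributions}

Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:framework} sets up the model. All proofs are in Section~\ref{sec:main}, and Section~\ref{sec:conclusion} describes what remains open.

We measure lengths in blocks, and write $C_\ell$ and $D_\ell$ for the optimal centralized and decentralized lengths of arbitrary codes on $\ell$-bit blocks. Our contributions are the following.
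\begin{enumerate}
\item We find the exact worst-case cost of decentralizing a linear code. With $m\ge 2C$ blocks, there is a linear decentralized solution of length at most
\[ 2C-1+\frac1\ell\left\lceil\frac{\ell}{m-2C+1}\right\rceil , \]
and for all $m,C,\ell$ there is a problem where no code is shorter (Theorem~\ref{thm:linear}). The case $\ell=1$ is the theorem of~\cite{PW}.
\item We show that the loss is often much smaller. For long blocks, the factor $2$ drops to $n/(n-C)$ on vertex-transitive graphs with $n$ vertices. The only undirected graphs that attain the factor $2$ at every block length are the bipartite graphs with a perfect matching (Corollaries~\ref{cor:balanced} and~\ref{cor:equality}).
\item We show that every problem satisfies $D_\ell\le C_\ell(C_\ell+3)/2$ (Theorem~\ref{thm:upper}). For every $\ell$, we construct undirected graphs with $D_\ell\ge(1/16-o(1))C_\ell^2$ (Theorem~\ref{thm:lower}). Thus the factor two fails for non-linear codes, and the optimal bound is $\Theta(C_\ell^2)$.
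\item We show that the factor two does hold for non-linear codes that meet the independent set bound (Theorem~\ref{thm:tight}).
\end{enumerate}

\section{Related Work}\label{sec:related}

Bar-Yossef, Birk, Jayram and Kol~\cite{BBJK} characterized the optimal linear centralized length by the minrank. The proof of $D\le2C$ in~\cite{PW} picks a basis among the receivers' decoding vectors and sends each basis vector in two pieces. Lemma~\ref{lem:round} below is a variant of that argument. Mahesh and Rajan~\cite{MR} studied a minrank for EIC and related it to the connectivity of the side information.

Splitting blocks and rotating the role of sender is a known way to beat the factor two for particular side information patterns. It appears in device-to-device caching~\cite{JCM}, coded distributed computing~\cite{LMYA}, decentralized data shuffling~\cite{WTJCP}, and EIC with consecutive side information~\cite{SAR}. We apply this idea to an arbitrary linear code, using the packing of matroid bases.

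Haviv~\cite{Haviv} studied the \emph{task-based} solutions of~\cite{PW}, where each request is decoded from a single sender. He showed that on undirected graphs they have length $O(C^2)$, and that this is tight even for non-linear task-based solutions. Theorem~\ref{thm:upper} refines his dominating set argument and extends it to all EIC problems. His lower bound depends on the task-based restriction, since his graphs have ordinary decentralized solutions of length $2C$. Ours applies to all decentralized solutions.

The closest work to our lower bound is that of Alon, Hassidim, Lubetzky, Stav and Weinstein~\cite{AHLSW}, who found that a server can save by encoding disjoint problems jointly. Their Theorems~1.1 and~1.3 give problems with $m$ one-bit blocks, each requested by many nodes, in which one copy needs $\Theta(\log\log m)$ bits while $t$ copies need at most $3t+O(\log(tm))$. They do not consider decentralized codes. However, decentralized length is additive over disjoint unions, so their bounds with $t\approx\log m$ already imply $D_1=\Omega(C_1\log C_1)$ for such problems.

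We take from~\cite{AHLSW} the use of nearly antipodal binary vectors, Hamming balls and random shifts. To reach the quadratic order, we make the additive overhead proportional to the cost of one copy. We also attach a set of exceptional coordinates to each vector, which lets us realize the construction on an undirected graph. Our use of the Borsuk--Ulam theorem follows the proofs of Kneser's conjecture by Lov\'asz, B\'ar\'any and Greene (see~\cite{Matousek}).

\section{Framework}\label{sec:framework}

\subsection{Problems and Side Information Graphs}

The data is a word $x=(x_1,\dots,x_m)$ of blocks $x_a\in\F_2^\ell$, and there are $n$ nodes.

\begin{definition}
An \emph{EIC problem} consists of a set $B_u\subseteq[m]$ of blocks \emph{held} by each node $u$, and a set $P\subseteq[n]\times[m]$ of \emph{requirement pairs}. If $(u,a)\in P$, then $a\notin B_u$, and we say that $u$ \emph{requests} $a$.
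\end{definition}

We assume throughout that $m\ge1$ and that every block is requested by some node and held by some node. This loses nothing. An unrequested block can be replaced by zero, and a requested block that nobody holds cannot be delivered.

An undirected graph without isolated vertices defines an EIC problem. It has one node and one block for each vertex, and each node requests its own block and holds those of its neighbors.

\begin{definition}
A sequence $(u_1,a_1),\dots,(u_k,a_k)$ in $P$ is \emph{acyclic} if the $a_j$ are distinct and $a_j\notin B_{u_i}$ whenever $i\le j$. We write $\alpha$ for the greatest length of an acyclic sequence.
\end{definition}

For an undirected graph, $\alpha$ is the independence number.

\subsection{Centralized and Decentralized Solutions}

\begin{definition}
A \emph{centralized solution} is a map $E$ from words to bit strings of a fixed length such that, for every $(u,a)\in P$, the block $x_a$ is determined by $E(x)$ and $x|_{B_u}$. It is \emph{decentralized} if $E(x)$ is a concatenation of fixed-length broadcasts $E_u(x|_{B_u})$, one for each node $u$. A decentralized solution is \emph{task-based} if each request can be decoded from the requester's blocks and one node's broadcast.

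The \emph{length} of a solution is its number of bits divided by $\ell$. The minimum lengths of the three kinds of solution are denoted $C_\ell\le D_\ell\le T_\ell$.
\end{definition}

Our main lower bound also applies to \emph{interactive protocols}. Here the nodes broadcast one bit at a time, and the transcript so far determines who speaks next and when to stop. Each bit is a function of the transcript and the speaker's blocks. At the end, each node must decode its requests from the transcript and its own blocks. The length is the worst-case number of bits divided by $\ell$. Every decentralized solution is such a protocol.

\subsection{Linear Solutions}

As in~\cite{PW}, let $C$ and $D$ be the minimum centralized and decentralized lengths when every transmission is an $\F_2$-linear combination of whole blocks. These do not depend on $\ell$. Let $\Dlin_\ell$ be the minimum decentralized length when every transmitted bit is an $\F_2$-linear combination of data bits. Thus $C_\ell\le C$ and $D_\ell\le\Dlin_\ell\le D=\Dlin_1$.

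\begin{definition}
A \emph{decoding family} consists of a vector $A_{u,a}\in\F_2^m$ for each $(u,a)\in P$, with $a$-th entry $1$ and with support contained in $B_u\cup\{a\}$. For $S\subseteq[m]$, put
\[ \rho(S)=\dim\operatorname{span}\{A_{u,a}:(u,a)\in P,\ a\in S\}. \]
A subset $I\subseteq S$ \emph{spans} $S$ if $\rho(I)=\rho(S)$.
\end{definition}

A linear code serves $(u,a)$ exactly when its row space contains such a vector $A_{u,a}$. Hence $C$ is the minimum of $\rho([m])$ over all decoding families~\cite{BBJK,PW}. The function $\rho$ is integer-valued, monotone and submodular. It satisfies $\rho(\emptyset)=0$, and $\rho(\{a\})\ge1$ for every $a$.

\subsection{Tools}

We use two classical results.

\begin{fact}[Edmonds~\cite{Ed65,Ed70}]\label{fact:matroid}
Let $\rho$ be an integer-valued, monotone, submodular function on the subsets of a finite set $S$, with $\rho(\emptyset)=0$. Then
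\[ \hat\rho(X)=\min_{Y\subseteq X}\bigl(\rho(Y)+|X\setminus Y|\bigr) \]
is the rank function of a matroid on $S$. This matroid has two disjoint bases if and only if $|S\setminus X|\ge2(\hat\rho(S)-\hat\rho(X))$ for all $X\subseteq S$.
\end{fact}

\begin{fact}[Lyusternik--Shnirel'man, see~\cite{Matousek}]\label{fact:LS}
If $r+1$ closed sets cover the unit sphere $\mathbb{S}^r\subset\mathbb{R}^{r+1}$, then one of them contains two antipodal points.
\end{fact}

\section{Minimum Code Lengths and Relationships}\label{sec:main}

\subsection{Cost of Decentralization: Linear Solutions}

Fix a decoding family with $\rho([m])=C$. To \emph{deliver} a bit of a block is to let every node that requests the block decode that bit. All schemes in this subsection are decentralized and linear.

We first show that decentralization is free if the blocks of a spanning set are left out.

\begin{lemma}\label{lem:round}
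If $I$ spans $S$, then one prescribed bit of every block in $S\setminus I$ can be delivered by broadcasting $\rho(S)$ bits.
\end{lemma}
\begin{proof}
Let $z\in\F_2^m$ contain the prescribed bits on $S\setminus I$ and zeros elsewhere. Among the vectors $A_{u,a}$ with $a\in I$, choose a basis of their span. It has $\rho(S)$ elements. For each basis vector $A_{u,a}$, node $u$ broadcasts $\langle A_{u,a},z\rangle$. It can compute this bit because $z_a=0$ and the rest of the support lies in $B_u$.

Now let $(w,b)\in P$ with $b\in S\setminus I$. Since $I$ spans $S$, the vector $A_{w,b}$ is a combination of the basis vectors. So $w$ learns $\langle A_{w,b},z\rangle$, which is $z_b$ plus bits that $w$ knows.
\end{proof}

Next we let several spanning sets take turns.

\begin{lemma}\label{lem:rounds}
If each of $I_0,\dots,I_h$ spans $S$, then $h$ prescribed bits of every block in $S$ can be delivered by broadcasting
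\[ (h+1)\rho(S)+\sum_{j=0}^h|I_j|-\Bigl|\bigcup_{j=0}^h I_j\Bigr| \quad\text{bits.} \]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:round} once for each $I_j$. A block that lies in $n_a$ of the sets is served in $h+1-n_a$ rounds, and we deliver a new bit of it in each. If $n_a=0$, the spare round carries a zero. If $n_a\ge1$, a node holding the block broadcasts the remaining $n_a-1$ bits uncoded. The number of uncoded bits is $\sum_j|I_j|-|\bigcup_jI_j|$.
\end{proof}

We will apply Lemma~\ref{lem:rounds} to the following set $S$.

\begin{lemma}\label{lem:bases}
If $S\subseteq[m]$ maximizes $|S|-2\rho(S)$, then $S$ is spanned by each of two disjoint subsets of size $\rho(S)$.
\end{lemma}
\begin{proof}
Let $c=\rho(S)$, and let $\hat\rho$ be as in Fact~\ref{fact:matroid}. For $Y\subseteq X\subseteq S$, the choice of $S$ gives
\[ |S\setminus X|+2\bigl(\rho(Y)+|X\setminus Y|\bigr)\ \ge\ |S\setminus Y|+2\rho(Y)\ \ge\ 2c. \]
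Hence $|S\setminus X|+2\hat\rho(X)\ge2c$ for all $X\subseteq S$. Taking $X=S$ and using $\hat\rho\le\rho$ shows that $\hat\rho(S)=c$. By Fact~\ref{fact:matroid}, the matroid has two disjoint bases. Each basis $I$ satisfies $|I|=c=\hat\rho(I)\le\rho(I)$, so it spans $S$.
\end{proof}

If $m<2C$, then sending every block uncoded already costs less than $2C$. The next theorem settles all other cases.

\begin{theorem}\label{thm:linear}
Let $m\ge2C$ and $q=m-2C+1$. Every EIC problem with $m$ blocks and linear centralized length $C$ satisfies
\[ D_\ell\ \le\ \Dlin_\ell\ \le\ 2C-1+\frac{\lceil\ell/q\rceil}{\ell}. \]
For all integers $C\ge1$ and $m\ge2C$, there is an undirected graph with these parameters for which both inequalities are equalities for every $\ell$.
\end{theorem}
\begin{proof}
Take $S,I_0,I_1$ from Lemma~\ref{lem:bases}, and let $c=\rho(S)$. Comparing $S$ with $[m]$ gives $|S|-2c\ge m-2C$. We use this in the two forms
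\[ |S\setminus(I_0\cup I_1)|\ge q-1\qquad\text{and}\qquad m-|S|\le2(C-c). \]

Let $1\le h\le q$, and choose distinct blocks $b_2,\dots,b_h$ in $S\setminus(I_0\cup I_1)$. Since $\rho(\{b_j\})\ge1$, we can extend $\{b_j\}$ greedily to a set $I_j$ that spans $S$ and has size at most $c$. The union of $I_0,\dots,I_h$ has at least $2c+h-1$ elements. By Lemma~\ref{lem:rounds}, we can deliver $h$ bits of every block in $S$ using at most
\[ 2(h+1)c-(2c+h-1)=2hc-h+1 \]
bits. Sending $h$ bits of every other block uncoded takes at most $2h(C-c)$ more. The total is at most $(2C-1)h+1$.

Now divide the $\ell$ bit positions into $\lceil\ell/q\rceil$ groups of size at most $q$, and treat each group in this way. This uses at most $(2C-1)\ell+\lceil\ell/q\rceil$ bits.

For tightness, take the disjoint union of $C-1$ edges and a clique on $q+1$ vertices. It has $m$ vertices, a cover by $C$ cliques and an independent set of size $C$, so its linear centralized length is $C$. In any decentralized solution, the nodes that hold a given block send at least $\ell$ bits between them, as we see by varying that block alone. So each edge costs at least $2\ell$ bits, and any $q$ nodes of the clique send at least $\ell$ bits in total. The busiest node of the clique therefore sends at least $\lceil\ell/q\rceil$ bits, and the other $q$ send at least $\ell$. The sum is $(2C-1)\ell+\lceil\ell/q\rceil$.
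\end{proof}

The extremal graph has many nodes that cannot be replaced as senders. When the work can be spread evenly, the factor itself improves.

\begin{cor}\label{cor:balanced}
\begin{enumerate}
\item If $q+1$ pairwise disjoint sets each span $[m]$, and $q$ divides $\ell$, then $\Dlin_\ell\le(1+1/q)C$.
\item For a vertex-transitive graph on $n$ vertices, $\Dlin_\ell\le\frac{n}{n-C}\,C$ for all multiples $\ell$ of some $\ell_0$.
\end{enumerate}
Both bounds are attained by the complete graph with $q+1$ parts of size $C$.
\end{cor}
\begin{proof}
The first part is Lemma~\ref{lem:rounds} with $h=q$.

For the second, note that $C<n$ because the graph has an edge. Choose a set $I$ of size $C$ that spans $[n]$, and let $\Gamma$ be the automorphism group. Each $\pi\in\Gamma$ carries the decoding family to another one, for which $\pi(I)$ spans $[n]$. Apply Lemma~\ref{lem:round} once for each $\pi$. This takes $|\Gamma|C$ bits, and by transitivity it delivers $\ell_0=|\Gamma|(n-C)/n$ bits of every block.

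The complete multipartite graph is covered by $C$ cliques, each meeting every part. For the code that sends the sum of each clique, every part is a spanning set. If we vary only the blocks of one part, we see that the nodes outside it must send at least $C\ell$ bits. Summing over the parts gives $qD_\ell\ge(q+1)C$, which matches both bounds.
\end{proof}

\begin{cor}\label{cor:equality}
An undirected graph has $D_\ell=2C$ for every $\ell$ if and only if it is bipartite and has a perfect matching.
\end{cor}
\begin{proof}
Consider first a bipartite graph with matching number $\nu$. Then $\alpha\le C\le n-\nu$, and so $C=n-\nu$ by K\H{o}nig's theorem. Also $D_\ell=n$, because all the blocks of each side must be conveyed by the other side. Thus $D_\ell=2C$ exactly when $\nu=n/2$.

It remains to show that a graph with $D_\ell=2C$ for all $\ell$ is bipartite. The uncoded solution gives $n\ge2C$, and Theorem~\ref{thm:linear} with $\ell=2$ rules out $n>2C$. Hence $D_\ell=n$.

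Suppose that some component is not bipartite. Any two of its vertices are joined by a walk of even length, so the pairs of vertices with a common neighbor form a connected graph on the component. For each edge $ab$ of a spanning tree of that graph, let a common neighbor broadcast $x_a\oplus x_b$. Every node of the component holds one of its blocks, and so learns all of them. Sending all other blocks uncoded gives $D_\ell\le n-1$, a contradiction.
\end{proof}

\subsection{Cost of Decentralization: Arbitrary Solutions}

We now drop linearity. For $S\subseteq[m]$, consider the subproblem in which the blocks outside $S$ are zero and only requests for blocks in $S$ count. Let $\kappa(S)$ be the least number of codewords in a centralized solution to it. Then $\kappa$ is monotone, $\kappa(\emptyset)=1$, and $\kappa([m])\le2^{C_\ell\ell}$.

\begin{lemma}\label{lem:drop}
If $(u,a)\in P$, $a\notin S$ and $B_u\cap S=\emptyset$, then $\kappa(S\cup\{a\})\ge2^\ell\kappa(S)$.
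\end{lemma}
\begin{proof}
Take a solution for $S\cup\{a\}$. Fixing the value of $x_a$ gives a solution for $S$, so each value uses at least $\kappa(S)$ codewords. Node $u$ sees only zeros and must decode $x_a$, so different values use disjoint sets of codewords.
\end{proof}

Applying the lemma backwards along an acyclic sequence gives the standard bound $\alpha\le C_\ell$.

\begin{theorem}\label{thm:upper}
For every EIC problem and every $\ell$,
\[ D_\ell\ \le\ T_\ell\ \le\ \alpha(C_\ell+1)-\binom{\alpha}{2}\ \le\ \frac{C_\ell(C_\ell+3)}{2}. \]
\end{theorem}
\begin{proof}
Let $S_0=[m]$. While $S_{j-1}$ is nonempty, pick $(u_j,a_j)\in P$ with $a_j\in S_{j-1}$, and put
\[ Q_j=S_{j-1}\cap B_{u_j},\qquad S_j=S_{j-1}\setminus(Q_j\cup\{a_j\}). \]
The chosen pairs form an acyclic sequence, so there are at most $\alpha$ steps. By Lemma~\ref{lem:drop} and monotonicity, $\kappa(S_j)\le2^{-\ell}\kappa(S_{j-1})$. Hence
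\[ \kappa(Q_j)\le\kappa(S_{j-1})\le2^{(C_\ell-j+1)\ell}. \]

Node $u_j$ holds all of $Q_j$. It broadcasts an optimal centralized solution for $Q_j$, treating all other blocks as zero, and the receivers do the same when they decode. In addition, some holder of $a_j$ broadcasts $x_{a_j}$. The sets $Q_j\cup\{a_j\}$ partition $[m]$, so this is a task-based solution. Its length is at most
\[ \sum_{j=1}^{\alpha}(C_\ell-j+2)=\alpha(C_\ell+1)-\binom\alpha2 . \]
This expression increases with $\alpha$ in the range $\alpha\le C_\ell$, and setting $\alpha=C_\ell$ gives the last bound.
\end{proof}

\subsection{A Quadratic Separation between $D_\ell$ and $C_\ell$}

We show that Theorem~\ref{thm:upper} has the right order. The graph consists of many copies of one component. Each copy is expensive on its own, but a server can pay most of that expense once for all the copies.

\begin{definition}
Let $r\ge1$ and $d>2r$. The vertices of $H(d,r)$ are the pairs $(v,J)$ with $v\in\F_2^d$, $J\subseteq[d]$ and $|J|\le r$. Two vertices $(v,J)$ and $(v',J')$ \emph{conflict} if
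\[ \{i\in[d]:v_i=v'_i\}\subseteq J\cap J'. \]
Two distinct vertices are adjacent in $H(d,r)$ when they do not conflict.
\end{definition}

Vertices with the same $v$ never conflict. In particular, no vertex conflicts with itself and no vertex is isolated. Three vertices cannot conflict pairwise, since at a coordinate outside the sets $J$ of the first two they would have three different bits. On the other hand, conflicts exist, so the independence number of $H(d,r)$ is $2$.

For a set $V$ of vertices, let $\chi(V)$ be the least number of colors needed to color $V$ so that conflicting vertices get different colors.

\begin{lemma}\label{lem:color}
The vertex set $V$ of $H(d,r)$ has $\chi(V)\ge r+2$.
\end{lemma}
\begin{proof}
Choose unit vectors $g_1,\dots,g_d\in\mathbb{R}^{r+1}$ such that any $r+1$ of them are linearly independent. The function
\[ \theta\mapsto\min_{Z\subseteq[d],\,|Z|=r+1}\ \max_{i\in Z}|\langle g_i,\theta\rangle| \]
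is continuous and positive on $\mathbb{S}^r$, so it is everywhere greater than some $\eta>0$. For $\theta\in\mathbb{S}^r$, let
\[ J(\theta)=\{i:|\langle g_i,\theta\rangle|\le\eta\}. \]
Let $v(\theta)_i=1$ if $\langle g_i,\theta\rangle\ge0$, and $v(\theta)_i=0$ otherwise. By the choice of $\eta$ we have $|J(\theta)|\le r$, so $p(\theta)=(v(\theta),J(\theta))$ is a vertex.

We claim that $p(\theta)$ and $p(\theta')$ conflict whenever $\|\theta+\theta'\|\le\eta$. Indeed, if $v(\theta)_i=v(\theta')_i$, then
\[ |\langle g_i,\theta\rangle|+|\langle g_i,\theta'\rangle|=|\langle g_i,\theta+\theta'\rangle|\le\eta, \]
and so $i\in J(\theta)\cap J(\theta')$.

Given any coloring of $V$ with $r+1$ colors, give $\theta$ the color of $p(\theta)$. By Fact~\ref{fact:LS}, the closure of some color class contains two antipodal points. That class therefore contains points $\theta,\theta'$ with $\|\theta+\theta'\|\le\eta$. The vertices $p(\theta)$ and $p(\theta')$ conflict and have the same color.
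\end{proof}

Let $G$ be the disjoint union of $t$ copies of $H(d,r)$. Without a server, every copy has to pay for this coloring.

\begin{lemma}\label{lem:decentral}
For every $\ell$, every interactive protocol for $G$ broadcasts at least $t\log_2(r+2)$ bits on some input.
\end{lemma}
\begin{proof}
Fix a nonzero $\xi\in\F_2^\ell$. For vertices $p_1,\dots,p_t$ of $H(d,r)$, consider the input in which block $p_j$ of copy $j$ equals $\xi$ for each $j$, and all other blocks are zero. We build a transcript while maintaining nonempty sets $V_1,\dots,V_t$ such that all inputs in $V_1\times\dots\times V_t$ are consistent with it. Initially each $V_j$ is the whole vertex set.

Suppose that the next speaker lies in copy $j$. Given the transcript, its bit depends only on $p_j$, so it splits $V_j$ into two parts. One part has $\chi$ at least $\chi(V_j)/2$. Replace $V_j$ by that part and append the corresponding bit.

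When the protocol stops, no $V_j$ contains conflicting vertices $p$ and $p'$. Otherwise, take two remaining inputs that differ only in having $p_j=p$ or $p_j=p'$. Node $p$ of copy $j$ holds neither block $p$ nor block $p'$, so it has the same view of both inputs. But it must output $\xi$ on the first and $0$ on the second.

Hence $\chi(V_j)=1$ at the end. By Lemma~\ref{lem:color}, each copy has broadcast at least $\log_2(r+2)$ bits.
\end{proof}

In contrast, a server needs only two blocks per copy, together with one index that all the copies share.

\begin{lemma}\label{lem:central}
Let $N=t\ell$ and $d=4N^2(r+1)^2$. Then $G$ has a centralized solution on $\ell$-bit blocks that uses $2N+\lceil\log_2(Nd+1)\rceil$ bits.
\end{lemma}
\begin{proof}
Write $|y|$ for the Hamming weight of $y\in\F_2^d$. Call $y$ \emph{light} if $|y|<(d-r)/2$, \emph{heavy} if $|y|>(d+r)/2$, and \emph{decisive} if it is light or heavy. Two light vectors are at distance less than $d-r$. By taking complements, so are two heavy vectors.

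\emph{A short list of shifts.} At most $r+1$ weights are not decisive, and a uniformly random vector has any given weight with probability at most $1/\sqrt d$. Fix $y^1,\dots,y^N\in\F_2^d$, and let $\sigma\in\F_2^d$ be uniformly random. The probability that some $y^k+\sigma$ is not decisive is at most $N(r+1)/\sqrt d=1/2$.

Now draw $Nd+1$ shifts independently. The expected number of tuples $(y^1,\dots,y^N)$ for which all of these shifts fail is at most $2^{Nd}2^{-(Nd+1)}<1$. So we may fix a list of $Nd+1$ shifts such that, for every tuple, some shift in the list makes all $N$ vectors decisive.

\emph{Encoding.} Call a choice of a copy and a bit position a \emph{layer}. There are $N$ layers. For a vertex $p=(v_p,J_p)$, let $x^k_p\in\F_2$ be the bit of block $p$ in layer $k$, and put
\[ e^k=\sum_p x^k_p\in\F_2,\qquad y^k=\sum_p x^k_p\,v_p\in\F_2^d. \]
The server sends the index of the first shift $\sigma$ in the list for which every $y^k+\sigma$ is decisive. For each $k$, it then sends $e^k$ and one bit saying whether $y^k+\sigma$ is light or heavy.

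\emph{Decoding.} Suppose that a node $p$ cannot decode its bit in a layer $k$ of its copy. Then there are inputs $x$ and $\tilde x$ that have the same codeword and agree on the blocks that $p$ holds, with $x^k_p\ne\tilde x^k_p$. Let $Z$ be the set of vertices $p'\ne p$ with $x^k_{p'}\ne\tilde x^k_{p'}$.

Node $p$ holds no block of $Z$, so every vertex of $Z$ conflicts with $p$. Since $e^k=\tilde e^k$, the size of $Z$ is odd. For $i\notin J_p$, every $p'\in Z$ has $(v_{p'})_i=(v_p)_i+1$. Therefore
\[ y^k_i+\tilde y^k_i=(v_p)_i+|Z|\bigl((v_p)_i+1\bigr)=1\quad\text{in }\F_2. \]
So $y^k+\sigma$ and $\tilde y^k+\sigma$ are at distance at least $d-r$. But the common codeword says that both are light or both are heavy, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower}
For all positive integers $\ell,s,t$, there is an undirected graph with $\alpha=2t$ such that
\[ C_\ell\le2t+2s+3\log_2t+5\qquad\text{and}\qquad D_\ell>st. \]
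The lower bound holds for interactive protocols as well.
\end{theorem}
\begin{proof}
Take $G$ as above, with $r=2^{s\ell}$, $N=t\ell$ and $d=4N^2(r+1)^2$. Lemma~\ref{lem:decentral} gives the lower bound.

Since $r\ge2$, we have $Nd+1\le9N^3r^2+1\le16N^3r^2$. By Lemma~\ref{lem:central},
\[ \ell\,C_\ell\le2t\ell+2s\ell+3\log_2t+3\log_2\ell+5. \]
Finally, $3\log_2\ell+5\le5\ell$ for every positive integer $\ell$.
\end{proof}

Taking $s=t=\lfloor(k-3\log_2k-5)/4\rfloor$ and combining with Theorem~\ref{thm:upper} determines the order of the worst case.

\begin{cor}\label{cor:main}
Let $F_\ell(k)$ be the largest value of $D_\ell$ over all EIC problems with $C_\ell\le k$. As $k\to\infty$, uniformly in $\ell$,
\[ \Bigl(\frac1{16}-o(1)\Bigr)k^2\ \le\ F_\ell(k)\ \le\ \frac{k(k+3)}2 . \]
\end{cor}

\begin{remark}
Theorem~\ref{thm:upper} also has the right dependence on $\alpha$. For any $s\ge t$, the graph of Theorem~\ref{thm:lower} has $C_\ell\le12s$, and hence $D_\ell>\alpha C_\ell/24$. The task-based solution of Theorem~\ref{thm:upper} is then within a constant factor of the best interactive protocol.
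\end{remark}

\subsection{Non-linear Solutions with $D_\ell\le2C_\ell$}

Taking $s=\lceil\varepsilon t\rceil$ in Theorem~\ref{thm:lower} shows that the gap can be quadratic even when $C_\ell$ is only slightly larger than $\alpha$ in ratio. For undirected graphs, the factor two returns when the two are equal.

\begin{theorem}\label{thm:tight}
Let $(u_1,a_1),\dots,(u_k,a_k)\in P$, where the $a_j$ are distinct and no $u_i$ holds any $a_j$. If $C_\ell=k$, then $D_\ell\le2C_\ell$. In particular, this holds for every undirected graph with $C_\ell=\alpha$.
\end{theorem}
\begin{proof}
Let $E$ be a centralized solution with $k\ell$ bits, let $I=\{a_1,\dots,a_k\}$, and let $x$ be the input. The $2^{k\ell}$ words that agree with $x$ outside $I$ have distinct codewords, because $u_j$ can tell apart any two that differ at $a_j$. So exactly one of them, say $\hat x$, has $E(\hat x)=0$.

Node $u_j$ holds the same values in $\hat x$ as in $x$. It can therefore compute $\hat x_{a_j}$ by running its decoder on the codeword $0$, and it broadcasts this block. Some holder of $a_j$ also broadcasts $x_{a_j}$. The total length is $2k$, and all requests for blocks in $I$ are met directly.

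Every node $u$ now knows $\hat x|_{B_u}$, and it knows that $E(\hat x)=0$. So for each $a\notin I$ that it requests, it can decode $\hat x_a=x_a$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We found the exact worst-case cost of decentralizing a linear index code, as a function of its length, the number of blocks and the block length. We also showed that the factor two of~\cite{PW} depends on linearity: at every block length, the optimal bound for arbitrary codes is quadratic.

Two questions remain. The first is the leading constant in Corollary~\ref{cor:main}, which we have placed only between $1/16$ and $1/2$.

The second concerns a fixed problem with growing block length. By subadditivity, $C_\ell$ and $D_\ell$ tend to limits $C_\infty$ and $D_\infty$, and Theorem~\ref{thm:upper} gives $D_\infty\le C_\infty(C_\infty+3)/2$. The graphs of Theorem~\ref{thm:lower} depend on $\ell$ and have size doubly exponential in $s\ell$, so they give no separation in this limit. We have not been able to prove or disprove that $D_\infty\le2C_\infty$.

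\end{document}
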